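\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\ou}{\overline u}
\newcommand{\uv}{\underline v}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the comparison principle for\\ fully nonlinear SPDE with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the comparison principle of Gassiat and Seeger for pathwise viscosity solutions of the Neumann problem in a convex domain. The noise is removed before the variables are doubled, by convolving the sub- and super-solution with two kernels whose dependence on the path cancels. One argument then treats smooth and nonsmooth Hamiltonians as well as geometric equations, and it gives continuity with respect to the noise at the same time. The assumptions on the domain and on the Hamiltonian are weaker than in the original work.
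\end{abstract}

\section{Introduction}

This paper is about the boundary value problem
\begin{equation}\label{E}
\begin{cases}
du=F(D^2u,Du,u,x,t)\,dt+\sum_{i=1}^m H^i(Du)\,d\zeta^i&\text{in }\Omega\times(0,T],\\
Du\cdot n=0&\text{on }\del\Omega\times(0,T].
\end{cases}
\end{equation}
Here $\Omega\subset\RR^d$ is convex with outward normal $n$, the nonlinearity $F$ is degenerate elliptic, each $H^i$ is a difference of convex functions, and the path $\zeta:[0,T]\to\RR^m$ is only continuous.

In the whole space, such equations are handled by the pathwise viscosity solutions of Lions and Souganidis \cite{LS1,LS2,LS3}, surveyed in \cite{S}. For smooth paths, the Neumann problem belongs to the classical theory; see \cite{L,I,B,CIL}. Gassiat and Seeger \cite{GS} brought the two subjects together. Their main result is a comparison principle for \eqref{E}. They prove it for $H\in C^2$ with bounded Hessian, and for nonsmooth $H$ with a growth condition when $\Omega$ is a half space, $\Omega$ is convex in a quantified sense, or $H$ is radial. A further version covers geometric equations, where $F$ is singular. These are Theorems 3.4, 3.6, 5.3 and 6.7(i) of \cite{GS}. Our purpose is to obtain all of them from one short argument.

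\subsection{Well-posedness results and method of proof}

We assume either that $\Omega$ is strictly convex up to a flat factor, or that the curvature of $H$ is locally dominated by that of $|p|+|p|^2$; see \eqref{A} and \eqref{B}. Every setting of \cite{GS} falls under one of these, and no growth condition on $H$ is needed. We prove the following.
\begin{itemize}
\item Comparison (Theorem \ref{T}): a bounded sub-solution $u$ and a bounded super-solution $v$ satisfy
\begin{equation}\label{comp}
\sup_{\Ob\times[0,T]}(u-v)\le\lim_{r\to0}\ \sup_{x,y\in\Ob,\ |x-y|\le r}\big(u(x,0)-v(y,0)\big)_+ .
\end{equation}
\item Continuity in the noise (Corollary \ref{C}): uniformly bounded solutions converge uniformly when their paths and initial data do.
\end{itemize}
The right side of \eqref{comp} equals $\sup_{\Ob}(u-v)_+(\cdot,0)$ if $\Omega$ is bounded or if one of the two initial functions is uniformly continuous. The theorems of \cite{GS} are stated with this last quantity, while their proofs lead to the one in \eqref{comp} and identify the two. We show in Section \ref{S:rem} that, for merely semicontinuous data in an unbounded domain, the form \eqref{comp} has to be kept.

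Most of the work in \cite{GS} goes into a test function of $(x,y,t)$ which solves the doubled rough equation and satisfies strict inequalities on the boundary. It is built by characteristics or by a Hopf formula in three variables, depending on the case. Its Hessian and its limiting behavior are estimated, and it is then split again in a pathwise version of the theorem of sums.

We never construct such a function. For a convex $G$ that dominates $H$ and a small $\gamma$, let $K_\sigma$ be the convex conjugate of $\gamma G-\sigma\cdot H$, where $\sigma$ is an increment of the path. We take the sup-convolution of $u$ with $K_\sigma$ and the inf-convolution of $v$ with $K_{-\sigma}$. By the definition of solutions, the resulting functions satisfy viscosity inequalities that contain no noise. The identity
\[
(\gamma G-\sigma\cdot H)+(\gamma G+\sigma\cdot H)=2\gamma G
\]
shows that their doubled supremum is an ordinary doubled supremum of $u$ and $v$, with a penalization independent of time. We can therefore run the classical comparison argument on the two convolutions. The penalizations, including the one for the boundary, are added at that stage and need not solve any equation. It only remains to check a sign at boundary points (Lemma \ref{L:bdry}).

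Several ingredients are borrowed. Hopf-formula test functions and the definition of solutions by convolution come from the Lions--Souganidis theory \cite{LS2,S}; see also \cite{Se} and \cite[Lemma 2.4]{GS}. The identity above is a dual form of their observation that functions of $x-y$ are stationary for the doubled equation. From \cite{GS} we keep the barrier $\eps\psi$, with $\eps\to0$ before $\delta\to0$, and a penalization that is flat near the diagonal, which is the dual of the term $\ell$ used there. The role of the flat part under \eqref{A} resembles that of the convex set in the condition of Dupuis and Ishii \cite{DI} for the Skorokhod problem. Treating singular $F$ by a degenerate penalization goes back to \cite{CGG,ES}. What is new is the order of the operations, and the resulting proof of the boundary inequalities.

\subsection{Organization of the paper}

Section \ref{S:pre} contains the assumptions and definitions. The kernels and the boundary inequalities are in Section \ref{S:test}, and the main results are proved in Section \ref{S:wp}. Section \ref{S:rem} discusses the initial condition and an open question. The Appendix shows that the proof also applies to the second notion of solution that \cite{GS} uses for smooth $H$.

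\subsection{Notation}

$B_R$ is the open ball of radius $R$ about $0$, $\mathbb S^d$ is the space of symmetric matrices, and $|\sigma|_1=\sum_i|\sigma_i|$. The symbols $D$ and $D^2$ refer to space variables only, and $\del f$ is the subdifferential of a convex function $f$. The semicontinuous envelopes of $F$ are $F^*$ and $F_*$. We set
$J=\left(\begin{smallmatrix}\Id&-\Id\\-\Id&\Id\end{smallmatrix}\right)$.

\section{Preliminaries}\label{S:pre}

\subsection{The domain and the Hamiltonians}

Throughout, $\Omega$ is open and convex with $C^1$ boundary, $n$ is uniformly continuous on $\del\Omega$, and $H^i=H^i_1-H^i_2$ with $H_1^i,H_2^i:\RR^d\to\RR$ convex. In addition, we assume one of the two conditions
\begin{equation}\label{A}\tag{A}
\left\{\begin{aligned}
&\text{there is an orthogonal projection $\Pi$ with $\Pi n=n$ on $\del\Omega$ such that, for all $r>0$,}\\
&c(r):=\inf\big\{(x-y)\cdot n(x):\ x\in\del\Omega,\ y\in\Ob,\ |\Pi(x-y)|\ge r\big\}>0,
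\end{aligned}\right.
\end{equation}
\begin{equation}\label{B}\tag{B}
\text{for each $R$ there is $C_R$ such that all $C_R(|p|+|p|^2)\pm H^i(p)$ are convex on $B_R$.}
\end{equation}
When working under \eqref{B} we put $\Pi=\Id$.

A half space satisfies \eqref{A}, with $\Pi$ the projection on its normal. The quantified convexity of \cite{GS}, namely $(x-y)\cdot n(x)\ge c|x-y|^q$, gives \eqref{A} with $\Pi=\Id$. Condition \eqref{B} holds for every $H\in C^2$. It also holds for $H(p)=h(|p|)$ with $h\in C^2([0,\infty))$, since then $H-h'(0)|p|\in C^2$. This accounts for all the cases in \cite{GS}.

Some cases are new. Condition \eqref{A} holds for every bounded strictly convex $C^1$ domain, and for its product with $\RR^j$. Condition \eqref{B} holds for every positively $1$-homogeneous $H$ that is $C^2$ away from $0$, because $D^2H^i(p)p=0$ and $\|D^2H^i(p)\|\le C/|p|$.

\begin{lemma}\label{L:psi}
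There are $r_0>0$ and a bounded smooth $\psi_0\ge0$ such that, for all $\beta\in(0,1]$, the function $\psi=\psi_0+\beta\sqrt{1+|\cdot|^2}$ has $D\psi$ and $D^2\psi$ bounded independently of $\beta$, and
\begin{equation}\label{psi}
D\psi(\xi)\cdot n(x)\ge1\qquad\text{if }x\in\del\Omega\text{ and }|\xi-x|\le r_0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $r<1$ such that $n(x)\cdot n(x')\ge\frac12$ when $|x-x'|\le r$. Let $\psi_0$ be the convolution of $12\min(\operatorname{dist}(\cdot,\Omega),1)$ with a radial mollifier supported in $B_r$. Fix $x\in\del\Omega$. At a point of $x+B_r$ outside $\Ob$, the gradient of the distance is $n(x')$, where $x'$ is the projection of that point on $\Ob$, and $|x'-x|\le r$. By convexity these points contain a half ball. In $\Omega$ the gradient vanishes. Hence $D\psi_0(x)\cdot n(x)\ge3$ and $D\psi(x)\cdot n(x)\ge2$. The bound on $D^2\psi$ gives \eqref{psi}.
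\end{proof}

\subsection{The nonlinearity $F$}

We assume one of the following.
\begin{enumerate}
\item[(F1)] $F(X,p,r,x,t)$ is continuous and nonincreasing in $r$. For each $N$ there is a function $\omega$ with $\omega(0+)=0$ such that
\[
F(X,p,r,x,t)-F(Y,q,r,y,t)\le\omega\Big(\Lambda\big(|x-y|^2+|p-q|^2\big)+(1+|p|+|q|)|x-y|+\kappa\Big)
\]
whenever $|r|\le N$, $\Lambda\ge1$, $\kappa>0$ and $-3\Lambda\,\Id\le\diag(X,-Y)\le3\Lambda J+\kappa\,\Id$.
\item[(F2)] $F=F(X,p)$ is locally bounded, nondecreasing in $X$ and continuous for $p\ne0$, and $F^*(0,0)=F_*(0,0)=0$.
\end{enumerate}
Condition (F1) follows from (2.4)--(2.6) in \cite{GS}. Condition (F2) retains the properties of geometric nonlinearities that are used in \cite[Section 6]{GS}, and it includes mean curvature flow.

\subsection{Definition of solutions}

The test functions are the uniformly continuous pathwise solutions of
\begin{equation}\label{HJ}
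d\Phi=\sum_{i=1}^mH^i(D\Phi)\,d\zeta^i\qquad\text{in }\RR^d\times I,
\end{equation}
where $I$ is a relatively open subinterval of $(0,T]$. These are the uniform limits of the viscosity solutions driven by smooth approximations of $\zeta$; see \cite{LS2,S}. The following is Definition 2.2 of \cite{GS}, with test functions that are local in time, as they are in the proofs there.

\begin{definition}\label{D}
An upper semicontinuous $u$ on $\Ob\times[0,T]$ is a sub-solution of \eqref{E} if the following holds for every such $\Phi$. Let
\[
\ou(\xi,t)=\sup_{x\in\Ob}\{u(x,t)-\Phi(x-\xi,t)\}.
\]
If $\varphi\in C^2$, if $\ou-\varphi$ has a local maximum at $(\xi,t)\in\RR^d\times I$, and if $x$ attains the supremum, then, with the derivatives of $\varphi$ taken at $(\xi,t)$,
\begin{equation}\label{sub}
\varphi_t\le F^*(D^2\varphi,D\varphi,u(x,t),x,t),\qquad\text{or}\qquad x\in\del\Omega\ \text{ and }\ D\varphi\cdot n(x)\le0 .
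\end{equation}
A lower semicontinuous super-solution is defined with infima, local minima, $F_*$, and both inequalities reversed. A solution is both a sub- and a super-solution.
\end{definition}

We use \eqref{sub} only for the kernels of Section \ref{S:test}, and only for one maximizer $x$. If the inequalities are imposed only for $t<T$, the proof below applies with $\mu/(T-t)$ in place of $\mu t$, and gives the same conclusions on $[0,T']$ for every $T'<T$.

\subsection{The theorem of sums}

The only substantial result that we quote is the classical theorem of sums \cite[Theorem 3.2]{CIL}. Let $w_1$ and $-w_2$ be upper semicontinuous on a locally compact subset of a Euclidean space, and let $\varphi\in C^2$. Suppose that $w_1(a)-w_2(b)-\varphi(a,b)$ has a local maximum at $(\hat a,\hat b)$, and put $A=D^2\varphi(\hat a,\hat b)$. Then, for each $\Lambda>0$, there are matrices $X,Y$ such that $(D_a\varphi,X)\in\overline J^{2,+}w_1(\hat a)$, $(-D_b\varphi,Y)\in\overline J^{2,-}w_2(\hat b)$, and
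\[
-(\Lambda+\|A\|)\,\Id\le\diag(X,-Y)\le A+\Lambda^{-1}A^2 .
\]
Here $\overline J^{2,\pm}$ are the closures of the semijets, relative to the given set.

\section{Test functions}\label{S:test}

In this section $\delta\in(0,1)$ and $R\ge1$ are fixed. Constants $C$ may depend on $\delta$, $R$ and the data, but not on $\gamma$, $\eps$, $\sigma$ or $\beta$.

\subsection{The kernels}

Under \eqref{A}, let $G=|p|^2+\sum_i(H^i_1+H^i_2)$. Under \eqref{B}, let $G=(C_{2R}+1)(|p|+|p|^2)$. In both cases all the functions $G-|p|^2\pm H^i$ are convex on $B_{2R}$. For $\gamma\in(0,1)$ and $|\sigma|_1<\gamma$, set
\[
L_\sigma=\gamma G-\sigma\cdot H,\qquad K_\sigma(w)=\max_{|p|\le R}\{p\cdot w-L_\sigma(p)\}.
\]
Then $L_\sigma-\gamma|p|^2$ is convex on $B_{2R}$. On $\overline B_R$, the function $L_\sigma$ and its subgradients are bounded by $C\gamma$.

\begin{lemma}\label{L:K}
\begin{enumerate}[(i)]
\item $K_\sigma(w)$ is $C^1$ in $(w,\sigma)$, $\del_{\sigma_i}K_\sigma=H^i(DK_\sigma)$, and $\big|K_\sigma(w)-R|w|\big|\le C\gamma$.
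\item If $P=DK_\sigma(w)$ and $|P|<R$, then $w\in\del L_\sigma(P)$, and so $|w|\le C\gamma$.
\item $\inf_{w'}\{K_\sigma(w')+K_{-\sigma}(w-w')\}$ does not depend on $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By strict convexity the maximizer $p$ is unique, hence continuous in $(w,\sigma)$. It follows that $K$ is $C^1$, with $DK_\sigma=p$ and $\del_{\sigma_i}K_\sigma=H^i(p)$. The bound in (i) comes from $|L_\sigma|\le C\gamma$, and (ii) is the optimality condition at an interior maximizer. The function in (iii) is finite and convex, so it is determined by its conjugate. That conjugate is the sum of the conjugates of $K_\sigma$ and $K_{-\sigma}$. It equals $L_\sigma+L_{-\sigma}=2\gamma G$ on $\overline B_R$ and $+\infty$ elsewhere.
\end{proof}

Let $\sigma(t)$ be the driving path minus a constant, on an interval where $|\sigma(t)|_1<\gamma$. By (i), the functions
\begin{equation}\label{kernels}
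K_{\sigma(t)}(w)\qquad\text{and}\qquad-K_{-\sigma(t)}(-w)
\end{equation}
are classical solutions of \eqref{HJ} if the path is $C^1$. They are Lipschitz in $(w,\sigma)$, so by uniform approximation they are admissible in Definition \ref{D} for any continuous path.

\subsection{The penalization and the boundary inequalities}

Let
\[
\Theta(z)=\big(|\Pi z|^2-1\big)_+^3+\big(|z-\Pi z|^2-1\big)_+^3,\qquad\theta(z)=\theta_\delta(z)=\Theta(z/\delta).
\]
The function $\Theta$ is convex, coercive and $C^2$. Its gradient vanishes exactly on $\{\Theta=0\}$, and its Hessian vanishes there too. By Lemma \ref{L:K}(iii),
\begin{equation}\label{phi}
\phi(x-y):=\inf_{\xi,\eta\in\RR^d}\big\{K_\sigma(x-\xi)+\theta(\xi-\eta)+K_{-\sigma}(\eta-y)\big\}
\end{equation}
is independent of $\sigma$. The choice $\xi=x$, $\eta=y$ shows that $\phi\le\theta+C\gamma$.

The next lemma is the only place where \eqref{A} and \eqref{B} play a role.

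\begin{lemma}\label{L:bdry}
There is $\gamma_0>0$, depending only on $\delta$, $R$ and the data, with the following property. Let $\gamma\le\gamma_0$, $\eps\in(0,1)$, $|\sigma|_1,|\sigma'|_1<\gamma$ and $|\sigma-\sigma'|\le\gamma\eps$. Let $x,y\in\Ob$ and $\xi,\eta\in\RR^d$, and put
\begin{equation}\label{PQ}
z=\xi-\eta,\qquad p=D\theta(z),\qquad P=p+\eps D\psi(\xi),\qquad Q=p-\eps D\psi(\eta).
\end{equation}
Assume that $p,P,Q\in B_R$, $x-\xi\in\del L_\sigma(P)$ and $\eta-y\in\del L_{-\sigma'}(Q)$. Then
\begin{equation}\label{strict}
P\cdot n(x)>0\ \text{ if }x\in\del\Omega,\qquad Q\cdot n(y)<0\ \text{ if }y\in\del\Omega .
\end{equation}
\end{lemma}

\begin{proof}
We have $|x-\xi|+|y-\eta|\le C\gamma$, so \eqref{psi} applies for small $\gamma$. Let $e=n(x)$ if $x\in\del\Omega$, or $e=-n(y)$ if $y\in\del\Omega$. In either case $(x-y)\cdot e\ge0$ by convexity, and it suffices to prove that $p\cdot e>-\eps$. Suppose that $p\cdot e\le-\eps$. Since $\Pi e=e$, the formula for $\Theta$ gives
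\[
|\Pi z|>\delta\qquad\text{and}\qquad z\cdot e<0 .
\]

Assume \eqref{A}. For small $\gamma$ we have $|\Pi(x-y)|\ge\delta/2$, and therefore $z\cdot e\ge c(\delta/2)-C\gamma>0$. This is a contradiction.

Assume \eqref{B}. Then $z$ and $DG(p)$ are positive multiples of $p$, so
\begin{equation}\label{ze}
z\cdot e\le-\frac{\delta\eps}{|p|}\qquad\text{and}\qquad DG(p)\cdot e\le0 .
\end{equation}
Both $L_\sigma$ and $2\gamma G-L_\sigma=L_{-\sigma}$ are convex. Hence $0\le D^2L_\sigma(q)\le2\gamma D^2G(q)\le C\gamma|q|^{-1}\Id$ on $B_R\setminus\{0\}$ in the sense of distributions, and $L_\sigma$ is locally $C^{1,1}$ there. It follows that
\[
|a-DL_\sigma(p)|\le C\gamma\frac{|P-p|}{|p|}\qquad\text{for all }a\in\del L_\sigma(P).
\]
Indeed, if $|P-p|\le|p|/2$ we integrate along the segment from $p$ to $P$, and otherwise we use that subgradients are bounded by $C\gamma$. The same estimate holds for $L_{-\sigma'}$ and $Q$. Since $|P-p|+|Q-p|\le C\eps$, $|\sigma-\sigma'|\le\gamma\eps$ and $|p|<R$, adding the two estimates gives
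\[
\big|(x-\xi)+(\eta-y)-2\gamma DG(p)\big|\le\frac{C\gamma\eps}{|p|}.
\]
With \eqref{ze}, this yields $0\le(x-y)\cdot e\le(C\gamma-\delta)\eps/|p|$, which is impossible for small $\gamma$.
\end{proof}

\section{Well-posedness}\label{S:wp}

The assumptions of Section \ref{S:pre} are in force.

\subsection{A general estimate}

We allow sequences of paths, so that comparison and continuity are proved together. For comparison alone, the sequences may be taken constant.

\begin{proposition}\label{P}
Let the continuous paths $\zeta^k$ and $\tilde\zeta^k$ both converge uniformly to $\zeta$. Let $u_k$ be a sub-solution of \eqref{E} driven by $\zeta^k$, let $v_k$ be a super-solution driven by $\tilde\zeta^k$, and assume $|u_k|,|v_k|\le N$. Then
\[
\limsup_{k\to\infty}\sup_{\Ob\times[0,T]}(u_k-v_k)\le E_0:=\lim_{r\to0}\limsup_{k\to\infty}\sup_{|x-y|\le r}\big(u_k(x,0)-v_k(y,0)\big)_+ .
\]
\end{proposition}

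\begin{proof}
Suppose that the left side exceeds $E_0+2\mu T$ for some $\mu>0$. Define
\[
M_\delta=\limsup_{k\to\infty}\ \sup_{x,y,t}\big\{u_k(x,t)-v_k(y,t)-\theta_\delta(x-y)-\mu t\big\}.
\]
Then $E_0+\mu T<M_\delta\le2N$, and $M_\delta$ is nondecreasing in $\delta$. Hence $M_{2\delta}-M_\delta\to0$ as $\delta\to0$.

The parameters are chosen in the following order. First fix a small $\delta<\min(1,\mu T/2)$, and set
\[
R=1+\max\{|D\theta(z)|:\theta(z)\le2N\}.
\]
Then fix $\gamma\le\gamma_0$ so small that each of the finitely many errors $C\gamma$ below is less than $\delta/2$. Finally take $k$ large; $o(1)$ refers to $k\to\infty$. Constants $C_0$ depend only on $N$.

\smallskip
\emph{Step 1: removing the noise.} With $\phi$ as in \eqref{phi}, let
\[
S_k(t)=\sup_{x,y\in\Ob}\big\{u_k(x,t)-v_k(y,t)-\phi(x-y)-\mu t\big\},\qquad M=\limsup_{k\to\infty}\sup_{[0,T]}S_k .
\]
Then $M\ge M_\delta-C\gamma$. After passing to a subsequence, there are $t_k\to t_0$ with $S_k(t_k)\to M$. Let $I$ be a compact interval which is a neighborhood of $t_0$ in $[0,T]$, and on which $|\zeta_t-\zeta_{t_0}|_1<\gamma/2$. Dropping $k$ from the notation, set
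\[
\sigma(t)=\zeta^k_t-\zeta_{t_0},\qquad\sigma'(t)=\tilde\zeta^k_t-\zeta_{t_0},\qquad\eps=\frac1k+\frac{\|\zeta^k-\tilde\zeta^k\|_\infty}{\gamma}.
\]
Then $\eps\to0$, and $\sigma,\sigma'$ are as in Lemma \ref{L:bdry} on $I$. For $t\in I$, define
\begin{gather*}
\ou(\xi,t)=\max_{x\in\Ob}\{u_k(x,t)-K_{\sigma(t)}(x-\xi)\},\qquad
\uv(\eta,t)=\min_{y\in\Ob}\{v_k(y,t)+K_{-\sigma'(t)}(\eta-y)\},\\
W(\xi,\eta,t)=\ou(\xi,t)-\uv(\eta,t)-\theta(\xi-\eta)-\mu t .
\end{gather*}
The kernels are coercive, so the extrema are attained, and $\ou$ and $-\uv$ are upper semicontinuous and bounded above. By \eqref{kernels}, Definition \ref{D} applies to $\ou$ and $\uv$. Since $|K_{-\sigma}-K_{-\sigma'}|\le C\eps$, formula \eqref{phi} gives the key relation
\begin{equation}\label{key}
\Big|\sup_{\xi,\eta}W(\xi,\eta,t)-S_k(t)\Big|\le C\eps\qquad\text{for all }t\in I .
\end{equation}
Choose $\xi_k,\eta_k$ with $W(\xi_k,\eta_k,t_k)\to M$. Then choose $\beta=\beta_k$ in Lemma \ref{L:psi} so small that $\psi(\xi_k)+\psi(\eta_k)$ stays bounded. The function
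\[
Z(\xi,\eta,t)=W(\xi,\eta,t)-\eps\psi(\xi)-\eps\psi(\eta)-(t-t_0)^2
\]
attains its maximum on $\RR^{2d}\times I$. By \eqref{key}, we have $W\le M+o(1)$ everywhere and $\max Z\to M$. Thus $W=M+o(1)$ and $t=t_0+o(1)$, uniformly over the maximum points of $Z$.

\smallskip
\emph{Step 2: the maximum points.} Let $(\xi,\eta,t)$ be any maximum point of $Z$. Let $x$ and $y$ be any points attaining $\ou(\xi,t)$ and $\uv(\eta,t)$, and define $z,p,P,Q$ by \eqref{PQ}. Since the kernels are bounded below by $-C\gamma$,
\begin{equation}\label{near}
u_k(x,t)-v_k(y,t)-\theta(z)-\mu t\ge M_\delta-\delta>E_0+\mu T/2 .
\end{equation}
In particular $u_k(x,t)>v_k(y,t)$ and $\theta(z)\le2N$. Hence $|z|\le C_0\delta$ and $p,P,Q\in B_R$.

Freeze $x$ and $y$ in $Z$ and differentiate in $\xi$ and $\eta$. This gives
\[
P=DK_{\sigma(t)}(x-\xi),\qquad Q=DK_{-\sigma'(t)}(\eta-y).
\]
By Lemma \ref{L:K}(ii), the hypotheses of Lemma \ref{L:bdry} are satisfied, so \eqref{strict} holds. Moreover,
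\begin{equation}\label{close}
|x-y-z|\le C\gamma,\qquad|x-y|\le C_0\delta .
\end{equation}
If $\delta$ is small, \eqref{near}, \eqref{close} and the definition of $E_0$ exclude $t=0$. So $t$ lies in the interior of $I$ relative to $(0,T]$. Finally, by \eqref{close} and the convexity of $\theta$,
\[
u_k(x,t)-v_k(y,t)-\mu t\le M_{2\delta}+\theta\Big(\frac{x-y}2\Big)+o(1)\le M_{2\delta}+\frac12\theta(z)+\delta .
\]
Comparing this with \eqref{near}, we obtain
\begin{equation}\label{small}
\Theta(z/\delta)\le2(M_{2\delta}-M_\delta)+4\delta .
\end{equation}

\smallskip
\emph{Step 3: the classical doubling argument.} Fix $k$ and write $g(t)=\mu t+(t-t_0)^2$. For $\nu>0$, maximize
\[
\big[\ou(\xi,t)-\eps\psi(\xi)-g(t)\big]-\big[\uv(\eta,s)+\eps\psi(\eta)\big]-\theta(\xi-\eta)-\frac{(t-s)^2}{2\nu}
\]
over $(\RR^d\times I)^2$. The maximum points stay in a compact set. By semicontinuity, along a sequence $\nu\to0$ they converge to some $(\xi,t,\eta,t)$, where $(\xi,\eta,t)$ maximizes $Z$, and the values of $\ou$ and $\uv$ converge as well. Put $\Lambda=\|D^2\theta(\xi-\eta)\|+\eps$.

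Apply the theorem of sums to the two brackets, in the variables $(\xi,t/\nu)$ and $(\eta,s/\nu)$. In these variables the Hessian of the penalization is $A=\left(\begin{smallmatrix}B&-B\\-B&B\end{smallmatrix}\right)$ with $B=\diag(D^2\theta,\nu)$. For small $\nu$ we have $\|B\|\le\Lambda$, so that $\|A\|\le2\Lambda$ and $A+\Lambda^{-1}A^2\le3\Lambda J$.

Now replace the limiting jets by nearby true jets, return to the original variables, and let $\nu\to0$ along a subsequence. We obtain $C^2$ functions touching $\ou$ from above at points $(\xi_\nu,t_\nu)\to(\xi,t)$, and $C^2$ functions touching $\uv$ from below at points $(\eta_\nu,s_\nu)\to(\eta,t)$. The values of $\ou$ and $\uv$ converge along these points. The difference of the two time derivatives tends to $g'(t)$, the spatial gradients tend to $P$ and $Q$, and the spatial Hessians tend to matrices $X$ and $Y$ with
\begin{equation}\label{matrix}
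-(3\Lambda+C\eps)\,\Id\le\diag(X,-Y)\le3\Lambda J+C\eps\,\Id .
\end{equation}

Let $x_\nu$ attain $\ou(\xi_\nu,t_\nu)$. These points are bounded, so we may assume $x_\nu\to x$. Because $\ou(\xi_\nu,t_\nu)\to\ou(\xi,t)$ and $u_k$ is upper semicontinuous, $x$ attains $\ou(\xi,t)$ and $u_k(x_\nu,t_\nu)\to u_k(x,t)$. By \eqref{strict}, the second alternative in \eqref{sub} fails for small $\nu$, so the first one holds. The same reasoning applies to $\uv$ and produces a point $y$. Subtracting the two inequalities and letting $\nu\to0$ gives
\begin{equation}\label{final}
\mu+2(t-t_0)\le F^*(X,P,u_k(x,t),x,t)-F_*(Y,Q,v_k(y,t),y,t).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} As $k\to\infty$, the left side of \eqref{final} tends to $\mu$, and $|P-Q|\le C\eps\to0$.

Assume (F1). By monotonicity we may replace $u_k(x,t)$ by $v_k(y,t)$ in \eqref{final}. We then use (F1) with $\Lambda+1$ in place of $\Lambda$ and $\kappa=C\eps$. By \eqref{close}, the argument of $\omega$ is at most
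\[
C_0\Big(\delta+|D\Theta(z/\delta)|+\|D^2\Theta(z/\delta)\|\Big)+o(1).
\]
The derivatives of $\Theta$ vanish on the compact set $\{\Theta=0\}$. By \eqref{small}, this quantity is therefore as small as we wish when $\delta$ is small and $k$ is large. This contradicts $\mu>0$.

Assume (F2). Along a subsequence, $(z,X,Y)$ converges to some $(\hat z,\hat X,\hat Y)$, and $P,Q\to\hat p=D\theta(\hat z)$. By \eqref{matrix} we have $\hat X\le\hat Y$, and by \eqref{final},
\[
\mu\le F^*(\hat X,\hat p)-F_*(\hat Y,\hat p).
\]
If $\hat p\ne0$, the right side is nonpositive. If $\hat p=0$, then $D^2\theta(\hat z)=0$, so $\Lambda\to0$ and $\hat X=\hat Y=0$, and the right side is zero. In both cases we have a contradiction.
\end{proof}

\subsection{The comparison principle and path stability}

\begin{theorem}\label{T}
Let $\zeta\in C([0,T],\RR^m)$, and let $u$ and $v$ be a bounded sub-solution and a bounded super-solution of \eqref{E}. Then \eqref{comp} holds. In particular, if $\Omega$ is bounded, or if $u(\cdot,0)$ or $v(\cdot,0)$ is uniformly continuous, then
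\begin{equation}\label{comp2}
\sup_{\Ob\times[0,T]}(u-v)_+\le\sup_{\Ob}\big(u(\cdot,0)-v(\cdot,0)\big)_+ .
\end{equation}
If $F$ does not depend on $u$, the positive parts may be omitted.
\end{theorem}

\begin{proof}
Apply Proposition \ref{P} to constant sequences. The right sides of \eqref{comp} and \eqref{comp2} agree by semicontinuity and compactness in the first case, and by uniform continuity in the second. For the last assertion, add a large constant to $u$.
\end{proof}

\begin{corollary}\label{C}
Let $u_k$ be uniformly bounded solutions of \eqref{E} driven by $\zeta^k$. Suppose that $\zeta^k\to\zeta$ and $u_k(\cdot,0)\to u_0$ uniformly, with $u_0$ uniformly continuous. Then $u_k$ converges uniformly on $\Ob\times[0,T]$. The limit depends only on $(u_0,\zeta)$, and it coincides with any bounded solution having these data.
\end{corollary}

\begin{proof}
Proposition \ref{P} applies with $E_0=0$ to any two sequences of this kind. Apply it to two arbitrary subsequences of $(u_k)$ to see that $(u_k)$ is uniformly Cauchy. For the last assertion, take one of the two sequences to be constant.
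\end{proof}

In \cite{GS}, the uniform bound comes from comparison with functions of $t$ alone. Existence is then deduced from comparison by taking limits of solutions driven by smooth paths. That deduction is unchanged, and we do not repeat it.

\section{The initial condition and an open question}\label{S:rem}

\subsection{Semicontinuous data in unbounded domains}

Inequality \eqref{comp2} can fail without the additional hypothesis in Theorem \ref{T}. This happens even in a half plane with $H=0$, where the solutions are classical viscosity solutions. A thin channel can close up from infinity, a mechanism familiar from the curvature flow of noncompact sets (cf.\ \cite{Il}).

Let $\Omega=\{x_2>0\}\subset\RR^2$, $p^\perp=(-p_2,p_1)$, and
\[
F(X,p)=\frac{(Xp^\perp\cdot p^\perp)_+}{1+|p|^2}.
\]
Since $p^\perp/\sqrt{1+|p|^2}$ is bounded and Lipschitz, $F$ satisfies (F1) and the corresponding assumptions of \cite{GS}.

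The function $v=\mathbf 1_{\{x_2>0\}}$ is a super-solution. Indeed, a function $\varphi$ touching it from below has $\varphi_t\ge0$, $\varphi_{x_1}=0$ and $\varphi_{x_1x_1}\le0$, so that $F(D^2\varphi,D\varphi)=0$.

Take a smooth $g$ with $0\le g'\le1$, $g=0$ on $(-\infty,0]$ and $g=1$ on $[2,\infty)$. Set
\[
u_0=\mathbf 1_{\{x_2\ge e^{-x_1}\}},\qquad
w=g\Big(x_1-1-\tfrac1t+\min(e^{1/t}x_2^2,1)\Big)-t,\qquad u=\max(u_0,w).
\]
On bounded sets $u=u_0$ for small $t$, so $u$ is upper semicontinuous with $u(\cdot,0)=u_0\le v$. At points where $u=u_0$, a function touching $u$ from above has $\varphi_t\le0\le F$. At points where $w>u_0$, we have $x_1>1/t$ and $x_2<e^{-1/t}$. There $w$ is smooth, $|Dw|^2\le5$, and $w_{x_2}=0$ if $x_2=0$. If $T$ is small, then at these points
\[
w_t\le g't^{-2}-1\le(g')^3t^{-6}\le\frac{2e^{1/t}(g')^3}{1+|Dw|^2}=F(D^2w,Dw).
\]
Thus $u$ is a sub-solution. However, $u-v=1-t$ at $(x_1,0,t)$ for large $x_1$. The same pair works for the geometric nonlinearity $(Xp^\perp\cdot p^\perp)_+/|p|^2$.

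\subsection{General convex domains}

It is asked in \cite{GS} whether comparison holds for all convex $C^1$ domains and all differences of convex functions. We do not settle this. Our proof would extend to any setting in which the conclusion of Lemma \ref{L:bdry} is available.

\appendix
\section{Smooth test functions}

Let $H\in C^2$ have bounded Hessian. In this case \cite[Definition 2.1]{GS} uses the short-time solutions $\Xi$ of \eqref{HJ} that are $C^2$ in space and are given by characteristics. It requires that, if $g\in C^1$ and $u-\Xi-g(t)$ has a local maximum at $(x,t)$, then \eqref{sub} holds with $(g',D\Xi,D^2\Xi)$ in place of $(\varphi_t,D\varphi,D^2\varphi)$. The equivalence of the two definitions is stated in \cite{GS} without proof. We prove the part that is needed for Section \ref{S:wp} to apply.

\begin{proposition}
A sub-solution in this sense satisfies Definition \ref{D} for $\Phi=K_{\sigma(t)}$. A super-solution satisfies it for $\Phi=-K_{-\sigma(t)}(-\,\cdot)$.
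\end{proposition}

\begin{proof}
The second statement follows from the first on replacing $u$, $H$, $G$ by $-u$, $-H(-\,\cdot)$, $G(-\,\cdot)$.

Let $\ou-\varphi$ have a local maximum at $(\xi_0,t_0)$, and let $x_0$ attain $\ou(\xi_0,t_0)$. Write $(a,P,X)$ for $(\varphi_t,D\varphi,D^2\varphi)$ at $(\xi_0,t_0)$, and put $w=x_0-\xi_0$ and $\sigma_0=\sigma(t_0)$. Then $P=DK_{\sigma_0}(w)$. For $\kappa>0$, let
\[
f(\xi)=P\cdot(\xi-\xi_0)+\tfrac12(X+\kappa\,\Id)(\xi-\xi_0)\cdot(\xi-\xi_0),\qquad g(t)=a(t-t_0)+C_\kappa(t-t_0)^2 .
\]
If $C_\kappa$ is large, then for all $x\in\Ob$ and all $(\xi,t)$ near $(\xi_0,t_0)$,
\begin{equation}\label{app}
u(x,t)-u(x_0,t_0)\le K_{\sigma(t)}(x-\xi)-K_{\sigma_0}(w)+f(\xi)+g(t).
\end{equation}
Let $\Xi$ be the smooth solution with $\Xi(x,t_0)=f(x-w)+\kappa|x-x_0|^2$. Fix $(x,t)$ near $(x_0,t_0)$, and put $\tau=\zeta_t-\zeta_{t_0}$ and $h=\tau\cdot H$. The characteristic through $(x,t)$ starts at a point $\tilde x$ near $x_0$. With $p=D\Xi(\tilde x,t_0)$, we have
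\[
x=\tilde x-Dh(p),\qquad\Xi(x,t)=\Xi(\tilde x,t_0)+h(p)-p\cdot Dh(p).
\]
Take $\xi=\tilde x-w$. The uniform convexity of $L_{\sigma_0}$ and Taylor's formula for $h$ give
\begin{align*}
K_{\sigma(t)}(x-\xi)&=\max_{|q|\le R}\big\{q\cdot w-L_{\sigma_0}(q)+h(q)-q\cdot Dh(p)\big\}\\
&\le K_{\sigma_0}(w)+h(p)-p\cdot Dh(p)+\max_{|q|\le R}\big\{C|\tau||q-p|^2-\gamma|q-P|^2\big\}.
\end{align*}
Since $|p-P|\le C|\tilde x-x_0|$, for small $\tau$ the last maximum is at most $2C|\tau||p-P|^2\le\kappa|\tilde x-x_0|^2$. Hence the right side of \eqref{app} is at most $\Xi(x,t)+g(t)$, and $u-\Xi-g$ has a local maximum at $(x_0,t_0)$. At that point $(g',D\Xi,D^2\Xi)=(a,P,X+3\kappa\,\Id)$. Letting $\kappa\to0$ gives \eqref{sub}.
\end{proof}

\end{document}
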